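\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}
\setlist[enumerate]{label=(\arabic*)}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\X}{\mathfrak{X}}
\newcommand{\Y}{\mathfrak{Y}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\WLdim}{WLdim}
\DeclareMathOperator{\peb}{peb}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\mir}{mir}
\DeclareMathOperator{\cost}{cost}

\title{An Improved Upper Bound on the Weisfeiler-Leman Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

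\begin{abstract}
The Weisfeiler-Leman (WL) dimension of a graph is the least~$k$ such that the $k$-dimensional WL-algorithm tells the graph apart from all graphs not isomorphic to it. Up to an additive constant, it is the number of variables needed to define the graph in first-order logic with counting. Its maximum over graphs of order~$n$ is linear in~$n$. The best upper bound so far, due to Schneider and Schweitzer, is $0.15\cdot n+o(n)$.

We lower this bound to $n/14+o(n)\le 0.0715\cdot n+o(n)$.

The proof decomposes the interspaces of a coherent configuration along the irreducible characters of its adjacency algebra. After a sequence of individualizations, a minimal obstruction to isomorphism can be laid out on an edge-weighted graph of maximum degree~$3$. A weighted cutwidth bound for this graph then yields a strategy in the bijective pebble game.
\end{abstract}

\section{Introduction}

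The Weisfeiler-Leman (WL) dimension quantifies how much combinatorial refinement is needed to pin down a graph. The $k$-dimensional WL-algorithm iteratively colors the $k$-tuples of vertices, and $\WLdim(G)$ is the least~$k$ for which the resulting colors separate~$G$ from all non-isomorphic graphs. Equivalently, $G$ is definable with $k+1$ variables in first-order logic with counting~\cite{CFI92}.

Cai, F\"urer, and Immerman~\cite{CFI92} showed that the dimension can be linear in the number~$n$ of vertices, which raises the question of the correct factor. Pikhurko, Veith, and Verbitsky~\cite{PVV06} proved an upper bound of $n/2+O(1)$. Kiefer and Neuen~\cite{KN24} obtained $n/4+o(n)$. Independently, Schneider and Schweitzer~\cite{SS25} obtained $3n/20+o(n)$, which to our knowledge is the best bound to date. They also gave a bound of $n/20+o(n)$ for graphs with color classes of size at most~$7$, and a lower bound of $0.0105027\cdot n-o(n)$.

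\paragraph*{Contributions.}
Our main result (Theorem~\ref{thm:main}) is that every graph~$G$ on~$n$ vertices satisfies
\[
\WLdim(G)\le \frac{n}{14}+o(n).
\]
This more than halves the previous constant, and the ratio between the upper and the lower bound drops from about~$14.3$ to about~$6.8$. The theorem also holds for directed and colored graphs. For color classes of size at most~$t$, where $t\ge 2$ is fixed, we obtain $(1-2/t)\cdot n/14+o(n)$. This is $n/28+o(n)$ for $t=4$ and $n/21+o(n)$ for $t=6$.

\paragraph*{Techniques.}
We keep the overall plan of~\cite{SS25}. We pass to coherent configurations, bound the fiber size, individualize vertices as long as a potential function pays for it, and finish with a width bound for graphs of maximum degree~$3$. In~\cite{SS25} the last step is applied to fibers of size~$4$, and it is prepared by a classification of the interspaces at small fibers. We make this step work for fibers of every bounded size, which allows a much smaller potential. Three ingredients are needed.

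First, we split the condition that local bijections fit together to an isomorphism into one condition for each irreducible character of the adjacency algebra. Each condition can be remembered with a number of pebbles given by a certain dimension, and the dimensions at a fiber sum to less than its size.

Second, we keep only a minimal unsatisfiable set of these conditions. Minimality imposes restrictions that individualization cannot provide at an acceptable price.

Third, we prove a cutwidth bound for edge-weighted graphs of maximum degree~$3$. Here we use the Gaussian sweep method of Gaspers~\cite{Gas26}.

\paragraph*{Structure.}
Section~\ref{sec:prelim} fixes notation and Section~\ref{sec:outline} outlines the proof. Sections~\ref{sec:characters} and~\ref{sec:obstructions} treat characters and minimal obstructions. Section~\ref{sec:size} bounds the fiber size, and Section~\ref{sec:potential} contains the local reductions. Section~\ref{sec:structure} analyzes the configurations to which no reduction applies, and Section~\ref{sec:global} bounds their dimension. Section~\ref{sec:main} assembles the proof.

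\paragraph*{Related Work.}
Removing fibers that are determined by other fibers is a technique from~\cite{FKV21,SS25}. The reduction to bounded fiber size goes back to an argument of Zemlyachenko (see~\cite{Bab81}), which serves the same purpose in~\cite{SS25}. The representation theory that we use is classical~\cite{Hig75}.

Fomin and H{\o}ie~\cite{FH06} bounded the pathwidth of cubic graphs by $n/6+o(n)$. Gaspers~\cite{Gas26} recently improved the factor to about~$0.1398$, for cutwidth as well, by sweeping a threshold through correlated Gaussian labels. Such labels had been used before on regular graphs with few short cycles~\cite{CGHV15,Lyo17,LM23}. We need a version with edge weights, which we prove in full. For unit weights it is slightly weaker than the theorem of Gaspers.

On many graph classes the WL-dimension is bounded by a constant, for instance on classes with an excluded minor~\cite{Gro17}. For planar graphs, see the recent preprint~\cite{GMRV26}.

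\paragraph*{Future Work.}
With a noticeably smaller potential, our reductions no longer control the fibers that take part in four conditions. A further improvement therefore seems to require a better understanding of these fibers. We also do not know whether the maximum WL-dimension is asymptotically attained by graphs with color classes of size~$4$.

\section{Preliminaries}\label{sec:prelim}

\paragraph{Colored graphs.}
A \emph{colored graph}~$G$ consists of a finite vertex set~$\Omega$ and a coloring of~$\Omega^2$ in which no loop has the color of a non-loop. Graphs, directed graphs, and vertex-colored graphs are special cases. We write $G[P]$ for the colored graph induced on $P\subseteq\Omega$, and $G-P$ for $G[\Omega\setminus P]$. Isomorphisms preserve colors. A \emph{partial isomorphism} is an isomorphism between induced subgraphs.

\paragraph{The pebble game.}
The \emph{bijective $K$-pebble game} is played by Spoiler and Duplicator on two colored graphs~$G$ and~$G'$ of equal order. In each round Spoiler picks up one of~$K$ pairs of pebbles, Duplicator chooses a bijection~$f$ between the vertex sets, and Spoiler places the pair on some~$v$ and~$f(v)$. Duplicator loses when the pebbles do not define a partial isomorphism. We regard positions as partial maps, and call a position \emph{winning} if Duplicator can play on from it forever. We write $G\equiv_K G'$ if the empty position is winning.

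Restrictions, inverses, and compositions of winning positions are winning. A winning position extends to a winning position on any superset of its domain with at most~$K$ vertices. For $K\ge3$, we have $G\equiv_K G'$ if and only if the $(K-1)$-dimensional WL-algorithm does not distinguish~$G$ and~$G'$~\cite{CFI92,Hel96}. Let $\peb(G)$ be the least $K\ge3$ such that $G\equiv_K G'$ implies $G\cong G'$. Then $\WLdim(G)<\peb(G)$.

\paragraph{Coherent configurations.}
We call the color classes of~$\Omega^2$ \emph{basis relations}. A colored graph~$\X$ is a \emph{coherent configuration} if it has two properties. The transpose of a basis relation is a basis relation. For basis relations~$U$ and~$V$, the number of vertices~$x$ with $(u,x)\in U$ and $(x,v)\in V$ depends only on the color of~$(u,v)$. These numbers are the \emph{intersection numbers}. We refer to~\cite{CP19} for background.

The vertex classes given by the loop colors are the \emph{fibers}. For fibers~$R$ and~$B$, the \emph{interspace} $\X[R,B]$ is the set of basis relations contained in $R\times B$. These relations partition $R\times B$. For $U\in\X[R,B]$ and $v\in R$, put $vU=\{u\mid (v,u)\in U\}$. The \emph{valency} $\val(U)=|vU|$ does not depend on~$v$. A product of basis relations is a union of basis relations.

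The relations of valency~$1$ in $\X[F,F]$ are permutations of~$F$. They form a semiregular group, the \emph{thin group} of~$F$. A \emph{Klein fiber} is a fiber of size~$4$ whose thin group is the Klein four-group.

\paragraph{Closure and individualization.}
The \emph{coherent closure} of a colored graph is its coarsest coherent refinement. We write~$\X_v$ for the coherent closure of~$\X$ after the vertex~$v$ has received a new color. Every set~$vU$ is a union of fibers of~$\X_v$. The following facts are standard (see~\cite{CFI92,CP19,FKV21,KN24}).

\begin{lemma}\label{lem:standard}
Let~$\X$ be a coherent configuration.
\begin{enumerate}
\item If~$\X$ is the coherent closure of~$G$, then $\peb(G)\le\peb(\X)$.
\item For every vertex~$v$ we have $\peb(\X)\le 1+\peb(\X_v)$.
\item If $\X\equiv_3\X'$, then~$\X'$ is coherent, and matching up equal colors preserves transposes, intersection numbers, and the sizes of the basis relations.
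\end{enumerate}
\end{lemma}

In the situation of~(3), a prime marks the object of~$\X'$ that corresponds to an object of~$\X$.

\section{Outline of the proof}\label{sec:outline}

\paragraph{Reductions (Sections~\ref{sec:size} and~\ref{sec:potential}).}
For about $\eps n$ pebbles we may assume that all fibers have bounded size. We then use the potential
\[
\tau(\X)=\sum_{F\text{ fiber}}\max\{|F|-2,\,0\}.
\]
Splitting a fiber into two parts of size at least~$2$ lowers~$\tau$ by~$2$. We individualize a vertex whenever a simple count shows that~$\tau$ drops by at least~$14$. A configuration in which this is no longer possible, and from which all redundant fibers have been removed, is called \emph{reduced}.

\paragraph{Obstructions (Sections~\ref{sec:characters} and~\ref{sec:obstructions}).}
An isomorphism from~$\X$ to~$\X'$ consists of one bijection for each fiber. Each such bijection induces a linear map for every character that occurs in the fiber, and the bijections fit together if these linear maps agree. A \emph{net} is the requirement that some fibers agree on one character. If $\X\not\cong\X'$, some set of nets cannot be satisfied, and we choose a minimal one.

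\paragraph{Layouts (Sections~\ref{sec:structure} and~\ref{sec:global}).}
If~$\X$ is reduced, every fiber lies in at most three of these nets, apart from one explicit family of fibers that lie in four. We represent the nets by a graph of maximum degree~$3$ whose edge weights count pebbles. A charging argument shows that its \emph{cost} is at most $\frac32\tau(\X)$. Up to a small error, Spoiler can sweep through this graph with one pebble for every~$21$ units of cost. Thus about $\tau(\X)/14$ pebbles suffice, which is the same rate as in the reductions.

\section{Characters and interspaces}\label{sec:characters}

Let~$\X$ be a coherent configuration on~$\Omega$. The adjacency matrices~$A_U$ of the basis relations span a complex algebra~$\A$ that is closed under conjugate transposition. Hence~$\A$ is a direct sum of ideals~$\A_\chi$, one for each irreducible character~$\chi$, and each~$\A_\chi$ is $*$-isomorphic to a full matrix algebra. These ideals are orthogonal under the trace inner product. Entrywise conjugation maps~$\A_\chi$ to an ideal~$\A_{\bar\chi}$.

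Let~$I_F$ be the diagonal $0$-$1$ matrix of a fiber~$F$, and let~$J_{R,B}$ be the $0$-$1$ matrix of $R\times B$. The matrices~$J_{R,B}$ span one of the ideals, that of the principal character. From now on, \emph{character} means non-principal irreducible character.

Let~$E_{\chi,F}$ be the component of~$I_F$ in~$\A_\chi$. It is an orthogonal projection. Let $m_\chi(F)$ be its rank in the irreducible representation belonging to~$\chi$. We say that~$\chi$ \emph{occurs} in~$F$ if $m_\chi(F)>0$, in which case so does~$\bar\chi$. Fix a primitive Hermitian idempotent $e_\chi\in\A_\chi$ and put $V_\chi=e_\chi\CC^\Omega$. We call $d_\chi=\dim V_\chi$ the \emph{dimension} of~$\chi$. Computing the rank of~$I_F$ and the dimension of $I_R\A I_B$ gives
\begin{equation}\label{eq:count}
|F|=1+\sum_\chi m_\chi(F)\,d_\chi,
\qquad
|\X[R,B]|=1+\sum_\chi m_\chi(R)\,m_\chi(B).
\end{equation}
For intuition, suppose that the basis relations are the orbits of a permutation group on pairs. Then~$V_\chi$ is an irreducible module of the group, and it appears $m_\chi(F)$ times in~$\CC^F$.

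\begin{definition}
A set $P\subseteq\Omega$ \emph{spans}~$\chi$ if the vectors $e_\chi A\delta_v$ with $A\in\A$ and $v\in P$ span~$V_\chi$. Here~$\delta_v$ is the unit vector of~$v$.
\end{definition}

\begin{lemma}\label{lem:span}
Let~$F$ be a fiber.
\begin{enumerate}
\item If~$\chi$ occurs in~$F$, then some set of at most~$d_\chi$ vertices of~$F$ spans~$\chi$.
\item If $m_\chi(F)=m_\psi(F)=1$, then some set of $\max\{d_\chi,d_\psi\}$ vertices of~$F$ spans both~$\chi$ and~$\psi$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Since~$\A_\chi$ is simple and $E_{\chi,F}\ne0$, we can write $e_\chi=\sum_i e_\chi A_iI_FC_i$ with $A_i,C_i\in\A$. So~$F$ spans~$\chi$. A basis among the spanning vectors involves at most~$d_\chi$ vertices.

(2) As $m_\chi(F)=1$, the space $e_\chi\A I_F$ is spanned by a single matrix~$T$ with $T^*T=E_{\chi,F}$. Hence $P\subseteq F$ spans~$\chi$ if and only if $r_\chi(P)=d_\chi$, where $r_\chi(P)$ is the rank of the columns of~$E_{\chi,F}$ indexed by~$P$. The projection~$E_{\chi,F}$ has constant diagonal $d_\chi/|F|$ on~$F$. The eigenvalues of its $P\times P$ submatrix lie in $[0,1]$, so taking the trace gives $r_\chi(P)\ge d_\chi|P|/|F|$. The same holds for~$\psi$.

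Suppose that $d_\chi\ge d_\psi$. Then $r_\chi(P)+r_\psi(F\setminus P)\ge d_\psi$ for all $P\subseteq F$. By the matroid intersection theorem~\cite{Edm70}, the minimum of the left side is the largest size of a common independent set of the two column matroids. So there is a common independent set of size~$d_\psi$. We extend it to a basis of the matroid of~$\chi$.
\end{proof}

Now suppose that $\X\equiv_3\X'$. By Lemma~\ref{lem:standard}, the map $A_U\mapsto A_{U'}$ extends to an algebra isomorphism $A\mapsto A'$ that commutes with transposition and conjugation. Let~$V'_\chi$ be the image of~$e'_\chi$.

\begin{lemma}\label{lem:values}
\leavevmode
\begin{enumerate}
\item Let~$f$ be a partial isomorphism from~$\X$ to~$\X'$ whose domain spans~$\chi$. There is a unique linear isometry $f^\chi\colon V_\chi\to V'_\chi$ with $f^\chi(e_\chi A\delta_v)=e'_\chi A'\delta_{f(v)}$ for all $A\in\A$ and all~$v$ in the domain. Restricting~$f$ to a set that spans~$\chi$ does not change~$f^\chi$.
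\item Let $f\colon\X[R]\to\X'[R']$ and $g\colon\X[B]\to\X'[B']$ be isomorphisms, where~$\chi$ occurs in the fibers~$R$ and~$B$. If $f^\chi=g^\chi$, then $M(u,v)=M'(f(u),g(v))$ for all $M\in\A_\chi+\A_{\bar\chi}$, $u\in R$, and $v\in B$.
\item Let $f,g,h\colon\X[F]\to\X'[F']$ be isomorphisms, where~$\chi$ occurs in~$F$. Then~$g^\chi$ is bijective and $(fg^{-1}h)^\chi=f^\chi(g^\chi)^{-1}h^\chi$.
\end{enumerate}
\end{lemma}
\begin{proof}
For $A,C\in\A$ we have
\[
\langle e_\chi A\delta_v,\,e_\chi C\delta_u\rangle=(C^*e_\chi A)(u,v).
\]
This number is determined by the color of~$(u,v)$, in the same way in~$\X$ and in~$\X'$. So the two families of vectors in~(1) have the same Gram matrix, which proves~(1).

Under the assumption of~(2), the same identity gives the claim for $M=C^*e_\chi A$. These matrices span~$\A_\chi$, and conjugation gives the claim for~$\A_{\bar\chi}$.

In~(3), the map~$g^\chi$ is onto by Lemma~\ref{lem:span} applied to~$F'$. The formula holds on the vectors $e_\chi A\delta_v$ with $v\in F$.
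\end{proof}

By~\eqref{eq:count}, if $|\X[B,F]|=2$ for distinct fibers~$B$ and~$F$, then exactly one character~$\chi$ occurs in both, and $m_\chi(F)=1$. We call a character \emph{two-valued in~$F$} if it arises in this way for some~$B$.

\begin{lemma}\label{lem:twovalued}
Let~$\chi$ be two-valued in~$F$, as witnessed by~$B$. Let $U\in\X[B,F]$ and $\alpha=\val(U)/|F|$. Then the image of~$E_{\chi,F}$ is spanned by the vectors $\one_{bU}-\alpha\one_F$ with $b\in B$. Moreover, the following statements hold.
\begin{enumerate}
\item If $d_\chi=1$, then~$|F|$ is even.
\item If $d_\chi=2$, then~$|F|$ is divisible by~$3$ or by~$4$.
\item If $d_\chi=3$, then $|F|\ne9$.
\item If $|F|=6$, then at most one character of dimension~$2$ is two-valued in~$F$.
\end{enumerate}
\end{lemma}
\begin{proof}
The real matrix $M=A_U-\alpha J_{B,F}$ is orthogonal to~$J_{B,F}$ and therefore lies in~$\A_\chi$. So $M^*M$ is a non-zero element of the one-dimensional space $I_F\A_\chi I_F$. Hence the rows of~$M$ span the image of~$E_{\chi,F}$, which has dimension~$d_\chi$.

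Call two vertices of~$F$ equivalent if their columns in~$M$ are equal. This depends only on the color of the pair, so all classes have the same size, and their number~$q$ divides~$|F|$. The rows of~$M$ are constant on classes and have sum~$0$. A basis consisting of~$d_\chi$ rows separates the classes, and each row takes two values on~$F$. Thus
\[
d_\chi+1\le q\le 2^{d_\chi},
\]
which implies (1)--(3).

If $|F|=6$ and $d_\chi=2$, then $q=3$, and the image of~$E_{\chi,F}$ contains $\one_C-\frac13\one_F$ for every class~$C$. The images for different characters are orthogonal. So two classes belonging to two such characters would meet in $2/3$ vertices, which proves~(4).
\end{proof}

\section{Minimal obstructions}\label{sec:obstructions}

Throughout this section we assume the following.
\begin{equation}\label{eq:setting}
\begin{gathered}
\text{$\X$ is a coherent configuration with fibers of size at most $t$,}\\
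K\ge\max\{3,2t\},\qquad \X\equiv_K\X',\qquad \X\not\cong\X'.
\end{gathered}
\end{equation}
For a fiber~$F$, let~$D_F$ be the set of winning positions with domain~$F$ in the $K$-pebble game. It is a non-empty set of isomorphisms $\X[F]\to\X'[F']$, and it is closed under $(f,g,h)\mapsto fg^{-1}h$. Every element of~$D_F$ extends to a winning position on $F\cup B$, for any other fiber~$B$. So Lemma~\ref{lem:values}(1) gives
\begin{equation}\label{eq:consistent}
\{f^\chi\mid f\in D_F\}=\{f^\chi\mid f\in D_B\}\qquad\text{whenever $\chi$ occurs in $F$ and $B$.}
\end{equation}
We fix one \emph{representative} in each set $\{\chi,\bar\chi\}$.

\begin{definition}
A \emph{net} is a pair $(\chi,S)$, where~$\chi$ is a representative and~$S$ is a set of at least two fibers in which~$\chi$ occurs. It has \emph{size}~$|S|$ and \emph{dimension}~$d_\chi$. A \emph{system} is a set of nets in which nets with the same character have no fiber in common. A \emph{solution} is a choice of $f_F\in D_F$ for all fibers~$F$ such that $f_F^\chi=f_B^\chi$ for every net $(\chi,S)$ and all $F,B\in S$. A \emph{minimal obstruction} is a system that minimizes $\sum_{(\chi,S)}(|S|-1)$ among all systems without a solution.
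\end{definition}

A minimal obstruction exists. Indeed, for each representative that occurs in at least two fibers, take the net of all these fibers. By Lemma~\ref{lem:values}(2), the union of a solution of this system would preserve the entries of all matrices in~$\A$, and so it would be an isomorphism.

Fix a minimal obstruction. For a fiber~$F$, let $k(F)$ be the number of its nets that contain~$F$, and put
\[
N(F)=\sum_{(\chi,S)\,:\,F\in S}(|S|-1),
\qquad
\Delta(F)=\sum_{B\ne F}\bigl(|\X[F,B]|-1\bigr).
\]
The number $\Delta(F)$ depends only on~$\X$. The nets that contain two given fibers have distinct characters, so $k(F)\le N(F)\le\Delta(F)$ by~\eqref{eq:count}. In the following, removing a fiber from a net of size~$2$ means deleting the net.

\begin{lemma}\label{lem:noleaf}
No fiber~$F$ has $k(F)=1$.
\end{lemma}
\begin{proof}
Otherwise, remove~$F$ from its only net. By minimality the new system has a solution. By~\eqref{eq:consistent} we can change~$f_F$ so that it solves the original system.
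\end{proof}

\begin{lemma}\label{lem:tight}
If $N(F)=\Delta(F)$, then $|\X[F,B]|\le2$ for all fibers $B\ne F$. In particular, the characters of all nets containing~$F$ are two-valued in~$F$.
\end{lemma}
\begin{proof}
Let $|\X[F,B]|=p+1$. By the assumption and~\eqref{eq:count}, exactly~$p$ characters $\chi_1,\dots,\chi_p$ occur in both~$F$ and~$B$. Each of them belongs to a net containing~$F$ and~$B$, and each space $I_F\A_{\chi_i}I_B$ is spanned by a single matrix~$M_i$. The matrices $J_{F,B},M_1,\dots,M_p$ form an orthogonal basis of $I_F\A I_B$.

Fix~$i$. Suppose that any two relations in $\X[F,B]$ are distinguished by the value of some~$M_j$ with $j\ne i$. Remove~$B$ from its net for~$\chi_i$ and take a solution of the new system. By Lemma~\ref{lem:values}(2), the map $f_F\cup f_B$ preserves the entries of all~$M_j$ with $j\neq i$, so it is a partial isomorphism. Lemma~\ref{lem:values}(1) gives $f_F^{\chi_i}=f_B^{\chi_i}$. Thus the original system has a solution, a contradiction.

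Hence there are distinct $U_i,V_i\in\X[F,B]$ on which all~$M_j$ with $j\ne i$ agree. The matrix $A_{U_i}/|U_i|-A_{V_i}/|V_i|$ is orthogonal to these~$M_j$ and to~$J_{F,B}$, so it is a multiple of~$M_i$. Two matrices of this form are orthogonal only if their supports are disjoint. So the pairs $\{U_i,V_i\}$ are disjoint, and $2p\le p+1$.
\end{proof}

The next lemma applies the usual duality for linear equations over~$\mathbb F_2$ to a single net. Nothing is assumed about the other nets.

\begin{lemma}\label{lem:pairing}
Every net that contains a Klein fiber has dimension~$1$ and size~$2$.
\end{lemma}
\begin{proof}
Let $(\chi,S)$ be a net and let $F\in S$ be a Klein fiber. The algebra $I_F\A I_F$ is commutative of dimension~$4$, so three characters occur in~$F$, and $d_\chi=1$ by~\eqref{eq:count}. Every automorphism of $\X[F]$ has order at most~$2$. Hence $fg^{-1}f=g$ for all $f,g\in D_F$, and $f^\chi=\pm g^\chi$ by Lemma~\ref{lem:values}(3). Fix $g\in D_F$. By~\eqref{eq:consistent}, for all $B\in S$ and $f\in D_B$ we can write $f^\chi=(-1)^{x(f)}g^\chi$ with $x(f)\in\mathbb F_2$.

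Delete the net. The remaining system has solutions, and by Lemma~\ref{lem:values}(3) they are closed under applying $(f_1,f_2,f_3)\mapsto f_1f_2^{-1}f_3$ in each fiber. So the vectors $(x(f_B))_{B\in S}$ of these solutions form an affine subspace~$W$ of~$\mathbb F_2^S$. It contains no constant vector. Hence the affine subspace $W+\{0,\one\}$ avoids~$0$, and some linear form is identically~$1$ on it. This form vanishes on~$\one$, so its support $S_0\subseteq S$ has even size.

Partition~$S_0$ into pairs and add these pairs as nets with character~$\chi$. A solution of the resulting system would satisfy $\sum_{B\in S_0}x(f_B)=0$, so there is none. Minimality gives $|S|-1\le|S_0|/2\le|S|/2$.
\end{proof}

\section{Bounding the fiber size}\label{sec:size}

The following lemma is a form of Zemlyachenko's argument~\cite{Bab81}. A similar statement appears in~\cite{SS25}.

\begin{lemma}\label{lem:size}
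Let $d\ge2$ be an integer and let~$\X$ be a coherent configuration on~$n$ vertices. There is a coherent configuration~$\Y$ on at most~$n$ vertices, with fibers of size at most~$2d^3$, such that $\peb(\X)\le\peb(\Y)+2n/\sqrt d+1$.
\end{lemma}
\begin{proof}
The quantity $\sum_F\sqrt{|F|}$ is at most~$n$ and does not decrease under refinement. Suppose that for some vertex~$v$, a fiber~$B$ contains a union~$W$ of fibers of~$\X_v$ with $d<|W|\le|B|/2$. Passing to~$\X_v$ increases the quantity by at least $(2-\sqrt2)\sqrt{|W|}>\sqrt d/2$. After at most $2n/\sqrt d$ individualizations we may therefore assume:
\begin{itemize}
\item[($*$)] For every vertex~$v$ and fiber~$B$, no union of fibers of~$\X_v$ inside~$B$ has size in $(d,|B|/2]$.
\end{itemize}
Call $U\in\X[R,B]$ \emph{sparse} if $|U|\le|R||B|/2$. Sparse relations are closed under transposition, and by~($*$) they have valency at most~$d$. Each interspace contains at most one relation that is not sparse. By a \emph{component} we mean a connected component of the union of all sparse relations.

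Consider a walk $v_0,\dots,v_\ell$ along sparse relations in which $v_1,\dots,v_\ell$ lie in fibers of size greater than~$2d^2$. Then the basis relation of $(v_0,v_\ell)$ has valency at most~$d$. Indeed, by induction it is contained in a product of two relations of valency at most~$d$, so it is sparse.

Let~$C$ be a component that meets a fiber~$B$ with $|B|>2d^3$. Suppose that~$C$ also meets a fiber of size at most~$2d^2$, and take a shortest walk in~$C$ from any such fiber~$R$ to~$B$. It yields a relation of valency at most~$d$ in $\X[R,B]$, so $|B|\le d|R|\le2d^3$, a contradiction. Consequently, for $v\in B\cap C$, the set $B\cap C$ is a union of sets~$vU$ of size at most~$d$. If $|B\cap C|>d$, then some of these sets have a union of size in $(d,2d]$, contrary to~($*$). Thus every component meets every fiber in at most~$2d^3$ vertices.

Let $K=1+\max_C\peb(\X[C])$ and suppose that $\X\equiv_K\X'$. Whether two vertices lie in the same component is determined by their color, in the same way in~$\X$ and~$\X'$. Let~$f$ be the first bijection of a winning strategy for Duplicator. While pebbles stay on~$v$ and~$f(v)$, she must map the component of~$v$ onto that of~$f(v)$. So she wins the $(K-1)$-pebble game on these components, and they are isomorphic. Since~$f$ is a bijection, $\X$ and~$\X'$ have equally many components of each isomorphism type. A pair of vertices from different components lies in the unique non-sparse relation of its interspace. Hence $\X\cong\X'$, and $\peb(\X)\le K$. We let~$\Y$ be the coherent closure of a graph $\X[C]$ that attains the maximum.
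\end{proof}

\section{A potential function and local reductions}\label{sec:potential}

Recall that $\tau(\X)=\sum_F\max\{|F|-2,0\}$. This potential does not increase when fibers are split or deleted. Call a fiber~$R$ \emph{redundant} if $\X[B,R]$ contains a relation of valency~$1$ for some fiber $B\ne R$. The first reduction is known~\cite{FKV21,SS25}.

\begin{lemma}\label{lem:redundant}
If~$R$ is redundant, then $\peb(\X)\le\peb(\X-R)$.
\end{lemma}
\begin{proof}
Let $K=\peb(\X-R)$ and $\X\equiv_K\X'$. Duplicator must respect fibers, so $\X-R\equiv_K\X'-R'$, and there is an isomorphism~$f$ between these configurations. The relation of valency~$1$ is a surjection $\pi\colon B\to R$. For $b\in B$ and any vertex~$v$, the color of $(b,v)$ and the intersection numbers determine the color of $(\pi(b),v)$. Applying this twice, we see that the color of $(b_1,b_2)\in B^2$ determines that of $(\pi(b_1),\pi(b_2))$. So $\pi(b)\mapsto\pi'(f(b))$ is a well-defined bijection from~$R$ to~$R'$, and it extends~$f$ to an isomorphism.
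\end{proof}

The second reduction is an individualization. Besides $\Delta(F)$, two parameters measure its effect. The first is
\[
w(F)=\sum_{U}\min\{\val(U),2\},
\]
where~$U$ ranges over the non-diagonal relations in $\X[F,F]$. For the second, say that~$F$ \emph{mirrors} a fiber $B\ne F$ if $|B|\ge8$, the interspace $\X[F,B]$ consists of two relations~$U$ and~$V$, and some element of the thin group of~$B$ maps~$vU$ onto~$vV$ for all $v\in F$. Let $\mir(F)$ be the number of fibers that~$F$ mirrors.

\begin{definition}
A coherent configuration is \emph{reduced} if it has no redundant fiber and every fiber~$F$ satisfies
\begin{equation}\label{eq:reduced}
w(F)+2\Delta(F)+2\mir(F)\le14.
\end{equation}
\end{definition}

\begin{lemma}\label{lem:reduce}
Let~$\X$ be a coherent configuration on~$n$ vertices with fibers of size at most~$t$. There is a reduced configuration~$\Y$ on at most~$n$ vertices, with fibers of size at most~$t$, such that
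\[
\peb(\X)-\tau(\X)/14\le\peb(\Y)-\tau(\Y)/14.
\]
\end{lemma}
\begin{proof}
We use induction on $n+\tau(\X)$. If there is a redundant fiber, we delete it and apply Lemma~\ref{lem:redundant}. So assume that there is none and that~$F$ violates~\eqref{eq:reduced}. Then $|F|\ge2$. Choose $v\in F$ and pass to~$\X_v$.

The fiber~$F$ splits at least into the sets~$vU$ with $U\in\X[F,F]$. Its contribution to~$\tau$ therefore drops by at least $\sum_U\min\{|vU|,2\}-2=w(F)-1$. A fiber $B\ne F$ splits at least into the sets~$vU$ with $U\in\X[F,B]$. Since~$B$ is not redundant, each of these has at least two vertices. So the contribution of~$B$ drops by at least $2(|\X[F,B]|-1)$.

Suppose that~$F$ mirrors~$B$, with $\X[F,B]=\{U,V\}$. Then every fiber of~$\X_v$ inside~$vV$ is the image of a fiber inside~$vU$ under a relation of valency~$1$. We delete the fibers inside~$vV$ by Lemma~\ref{lem:redundant}. The contribution of~$B$ then drops by at least $|B|/2\ge4$ instead of~$2$.

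In total, $\tau$ drops by at least $w(F)-1+2\Delta(F)+2\mir(F)\ge14$. By Lemmas~\ref{lem:standard} and~\ref{lem:redundant}, the value of $\peb$ drops by at most~$1$.
\end{proof}

\section{The structure of reduced configurations}\label{sec:structure}

In this section we assume~\eqref{eq:setting}, we assume that~$\X$ is reduced and has~$n$ vertices, and we fix a minimal obstruction. We first sort the fibers into four types.

\begin{lemma}\label{lem:types}
Let~$F$ be a fiber that lies in a net. Then $|F|\ge4$, and~$F$ has one of the following types.
\begin{enumerate}[label=\textup{(\Alph*)}]
\item $k(F)=2$ and $\Delta(F)+\mir(F)\le5$.
\item $k(F)=3$ and~$F$ is a Klein fiber.
\item $k(F)=3$, $|F|\ge5$, and $\Delta(F)+\mir(F)\le4$.
\item $k(F)=N(F)=\Delta(F)=4$, $\mir(F)=0$, and $|F|=4c$ with $c\ge2$. The nets containing~$F$ have size~$2$ and dimensions $c,c,c,c-1$. The three nets of dimension~$c$ join~$F$ to three distinct fibers of even size, each of which mirrors~$F$.
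\end{enumerate}
\end{lemma}
\begin{proof}
If~$B$ shares a net with~$F$, then $\X[B,F]$ has at least two relations, each of valency at least~$2$. So $|F|\ge4$. Write $k=k(F)$ and $w=w(F)$. By Lemma~\ref{lem:noleaf} we have $k\ge2$.

Consider~$J_{F,F}$ and the real parts of the matrices~$E_{\chi,F}$ for the~$k$ nets containing~$F$. These are real symmetric matrices in $I_F\A I_F$. They are linearly independent because the characters are distinct representatives. Hence the non-diagonal relations in $\X[F,F]$ form at least~$k$ classes under transposition. A class contributes~$1$ to~$w$ if it is an involution of the thin group~$T$ of~$F$, and at least~$2$ otherwise. Moreover,
\begin{equation}\label{eq:w}
w=|T|-1+2\,|\X[F,F]\setminus T|.
\end{equation}

(\emph{Case $k=2$}). A group of order~$3$ has no involutions, so $w\ge3$. By~\eqref{eq:reduced}, the fiber has type~(A).

(\emph{Case $k=3$}). If $w\ge5$, then~$F$ has type~(C) by~\eqref{eq:reduced} and because $|F|>w$. If $w\le4$, then~$T$ has at least two involutions and order at most~$5$, so it is the Klein four-group. By~\eqref{eq:w} there is no further relation, and~$F$ has type~(B).

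(\emph{Case $k\ge4$}). Since $w\ge k$ and $\Delta(F)\ge k$, Inequality~\eqref{eq:reduced} gives $k=4$ and $w\le6$. So~$T$ has at least two involutions and order at most~$7$. It is therefore the symmetric group~$S_3$ or the Klein four-group. In the first case $I_F\A I_F$ is the group algebra of~$S_3$ by~\eqref{eq:w}, and only two characters occur in~$F$. Hence~$T$ is the Klein four-group, and there is exactly one further relation. It follows that $w=5$, $N(F)=\Delta(F)=4$, and $\mir(F)=0$. All nets containing~$F$ have size~$2$, and $|F|=4c$ with $c\ge2$.

The algebra $I_F\A I_F$ has dimension~$5$. It contains the five mutually orthogonal projections
\[
\frac1{4c}J_{F,F},\qquad \frac14\sum_{z\in T}A_z-\frac1{4c}J_{F,F},\qquad \frac14\sum_{z\in T}\lambda(z)A_z,
\]
where~$\lambda$ ranges over the three non-trivial homomorphisms $T\to\{\pm1\}$. Their ranks are $1,c-1,c,c,c$, and the last four are the matrices~$E_{\chi,F}$.

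Let~$B$ be the other fiber of the net that belongs to~$\lambda$. By Lemma~\ref{lem:tight} we have $|\X[B,F]|=2$, so different nets lead to different fibers. Take $z\in T$ with $\lambda(z)=-1$ and $U\in\X[B,F]$. By Lemma~\ref{lem:twovalued}, the permutation~$z$ negates $\one_{bU}-\alpha\one_F$ for every $b\in B$. So it maps~$bU$ onto $F\setminus bU$, and~$B$ mirrors~$F$. Finally $|U|=|B||F|/2$, so the transpose of~$U$ has valency $|B|/2$, and~$|B|$ is even.
\end{proof}

We now represent the obstruction by a graph of maximum degree~$3$. We call the vertices of this graph \emph{nodes}.

\begin{definition}
Let~$H$ be a loopless multigraph of maximum degree at most~$3$ with non-negative edge weights. A node of degree at most~$2$ has \emph{cost}~$0$. A node~$x$ with edge weights $\kappa_1\ge\kappa_2\ge\kappa_3$ has
\[
\cost(x)=\min\Bigl\{\kappa_1+\kappa_2+\kappa_3,\ \frac{21}{4}\,\kappa_3\Bigr\}.
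\]
We put $\cost(H)=\sum_x\cost(x)$.
\end{definition}

\begin{definition}
A \emph{layout} of a system consists of a loopless multigraph~$H$ of maximum degree at most~$3$, a set~$P_e$ of at most~$t$ vertices of~$\X$ for each edge~$e$, and a placement of each fiber that lies in a net at a node of~$H$. We require the following.
\begin{enumerate}
\item At most three fibers are placed at each node.
\item For every net $(\chi,S)$, the nodes of any two fibers in~$S$ are joined by a path, possibly of length~$0$, on which every set~$P_e$ spans~$\chi$.
\end{enumerate}
The weight of an edge~$e$ is~$|P_e|$.
\end{definition}

\begin{theorem}\label{thm:layout}
The minimal obstruction has a layout with at most~$n$ nodes and cost at most $\frac32\tau(\X)$.
\end{theorem}
\begin{proof}
We consider only the fibers that lie in nets. Create a node~$x_F$ for each such fiber~$F$ and place~$F$ there. For each net $(\chi,S)$ of size~$\ell$, add a tree whose leaves are the nodes~$x_F$ with $F\in S$ and whose $\ell-2$ inner nodes are new and have degree~$3$. By Lemma~\ref{lem:span}(1), we can give each edge of this tree a set of at most~$d_\chi$ vertices that spans~$\chi$. We modify this graph in two ways.

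If~$F$ has type~(D), we split~$x_F$ into two adjacent nodes, each of which keeps two of the four edges. We place~$F$ at the first node. By Lemma~\ref{lem:span}(2), we can give the new edge a set of~$c$ vertices that spans the characters of the two edges at the second node.

If~$F$ lies in a net of size at least~$3$, we may \emph{shift}~$F$ along this net. To do so, let $e=x_Fy$ be the edge at~$x_F$ in the tree of the net. We place~$F$ at~$y$, and we replace~$P_e$ by a subset of~$F$ that spans the characters of all other nets containing~$F$. Each fiber is shifted at most once, as specified below.

The result is a layout, whichever shifts we make. A fiber of type~(D) accounts for two nodes. Every other fiber accounts for its own node and at most one inner node for each of its at most three nets. As $|F|\ge4$, there are at most~$n$ nodes.

We charge the cost to the fibers. Each fiber~$F$ is charged the cost of~$x_F$, or of the two nodes that replace it. For each net of size $\ell\ge3$ and dimension~$d$ that contains~$F$, it is also charged
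\[
(\text{weight of the tree edge at }x_F)+\frac{2(\ell-3)}{\ell}\,d.
\]
This covers the cost of the inner nodes, since $\ell-3$ edges of the tree join two inner nodes. The second term is $0$, $d/2$, and $4d/5$ for $\ell=3,4,5$. Finally, each fiber of type~(D) passes a charge of~$2/3$ along each of its three nets of dimension~$c$.

Fix a fiber~$F$, put $s=|F|$, and let~$r$ be the number of charges passed to~$F$. By Lemma~\ref{lem:types} we have $r\le\mir(F)$. These charges arrive along distinct nets of size~$2$ and dimension at least~$2$, and $r\ge1$ implies that~$s$ is even. By~\eqref{eq:count}, the dimensions of the nets containing~$F$ sum to at most $s-1$. It suffices to show that the final charge of~$F$ is at most $\frac32(s-2)$. Note that $s-1\le\frac32(s-2)$, because $s\ge4$.

(\emph{Type~A}). Let $a\ge b$ be the dimensions of the two nets. Their sizes sum to $N(F)+2\le7-r$. If the first net has size at least~$3$, we shift~$F$ along it. Then every tree edge charged to~$F$ has weight at most~$b$, and~$x_F$ has cost~$0$. We distinguish cases by the two sizes, taken in either order.
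\begin{itemize}
\item Sizes~$2$ and~$2$. The charge is $2r/3\le4/3$.
\item Sizes~$2$ and $\ell\in\{3,4,5\}$. If $r=0$, the charge is at most $b+4a/5$. Otherwise $r=1$, $\ell\le4$, and $a\ge2$, and the charge is at most $b+a/2+2/3$. Both values are at most $a+b\le s-1$.
\item Sizes~$3$ and~$3$. The charge is at most $2b\le s-1$.
\item Sizes~$3$ and~$4$. The charge is at most $2b+a/2$. This is at most $\frac32(a+b-1)\le\frac32(s-2)$ unless $a=b\le2$. For $a=b=1$ it is $5/2<s-1$. For $a=b=2$ it is~$5$, which suffices if $s\ge6$. The remaining value $s=5$ is excluded by Lemmas~\ref{lem:tight} and~\ref{lem:twovalued}(2), since $N(F)=\Delta(F)=5$.
\end{itemize}

(\emph{Type~B}). By Lemma~\ref{lem:pairing}, all three nets have dimension~$1$ and size~$2$. So $r=0$, and the charge is at most $3=\frac32(s-2)$.

(\emph{Type~C}). Suppose first that $N(F)=3$. Then $r\le1$, and the charge is at most $s-1+2r/3$. This suffices for $r=0$. For $r=1$ we have $s\ge6$, and again it suffices.

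Now suppose that $N(F)=4$. Then $\Delta(F)=4$ and $r=0$. By Lemma~\ref{lem:tight}, the three characters are two-valued in~$F$. One net has size~$3$; let~$d$ be its dimension. The other two have size~$2$; let $a\ge b$ be their dimensions. Without a shift, the charge is at most
\begin{equation}\label{eq:noshift}
\min\Bigl\{a+b+2d,\ \frac{21}{4}\,b+d\Bigr\}.
\end{equation}
With a shift, the modified edge can be given weight~$a$ by Lemma~\ref{lem:span}(2), and the charge is at most $3a+b$.

Put $\beta=\frac32(a+b+d-1)\le\frac32(s-2)$. If $d>a$, we shift, as then $3a+b\le\beta$. In all other cases we do not shift. If $d\le a+b-3$, then $a+b+2d\le\beta$. We are left with $a+b-2\le d\le a$, which forces $b\le2$. Here $a+b+2d\le\beta+1$, so we are done unless $s=a+b+d+1$. Assume this equality.
\begin{itemize}
\item If $b=1$, then~$s$ is even by Lemma~\ref{lem:twovalued}(1). So $d=a$ and $s=2a+2$. We have $a\ne1$ because $s\ge5$, and $a\ne2$ by Lemma~\ref{lem:twovalued}(4). For $a\ge3$, the second term in~\eqref{eq:noshift} is $21/4+a\le3a=\beta$.
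\item If $b=2$, then $d=a$, and $s=2a+3$ is odd. By Lemma~\ref{lem:twovalued}(2), the number~$a$ is divisible by~$3$, and $a\ne3$ by Lemma~\ref{lem:twovalued}(3). For $a\ge6$, the second term in~\eqref{eq:noshift} is $21/2+a\le3a+3/2=\beta$.
\end{itemize}

(\emph{Type~D}). The two nodes cost at most~$3c$ and $3c-1$. We have $r=0$, and~$F$ passes on a total charge of~$2$. This leaves at most $6c-3=\frac32(s-2)$.
\end{proof}

\section{A global argument}\label{sec:global}

The \emph{width} of a linear order on the nodes of a weighted multigraph is the largest total weight of the edges that leave an initial segment. We first show that a system with a layout of small width has a solution.

\begin{lemma}\label{lem:pebbling}
Assume~\eqref{eq:setting}. If a system has a layout with an order of width at most $K-6t$, then it has a solution.
\end{lemma}
\begin{proof}
Let $x_1,\dots,x_h$ be the order. Let~$Q_i$ be the union of the sets~$P_e$ over the edges leaving $\{x_1,\dots,x_i\}$. Let~$R_i$ be the union of~$Q_{i-1}$, the sets~$P_e$ of the edges at~$x_i$, and the fibers placed at~$x_i$. Then $Q_i\subseteq R_i$ and $|R_i|\le K$. Starting from the empty position~$f_0$, we can thus choose winning positions~$f_i$ with domain~$R_i$ such that~$f_i$ and~$f_{i-1}$ agree on~$Q_{i-1}$.

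For an edge $e=x_ix_j$, the maps~$f_i$ and~$f_j$ agree on~$P_e$. If~$P_e$ spans~$\chi$, then $f_i^\chi=f_j^\chi$ by Lemma~\ref{lem:values}(1). For a fiber~$F$ placed at~$x_i$, let~$f_F$ be the restriction of~$f_i$ to~$F$. For a fiber in no net, choose $f_F\in D_F$ arbitrarily. Following the paths in the definition of a layout, we see that this is a solution.
\end{proof}

It remains to find an order of small width. The proof follows the scheme of Gaspers~\cite{Gas26}, which consists of local Gaussian labels, a moving threshold, and concentration on a finite grid of thresholds. To accommodate the weights, we label the edges, and we let the weights at a node steer both the correlations and the label of the node.

\begin{theorem}\label{thm:sweep}
For all $t\ge1$ and $\eps>0$ there is a constant~$C$ with the following property. Let~$H$ be a loopless multigraph with~$h$ nodes, maximum degree at most~$3$, and edge weights in $[0,t]$. Then~$H$ has an order of width at most $\cost(H)/21+\eps h+C$.
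\end{theorem}
\begin{proof}
We may discard isolated nodes. At a node~$x$ we denote the edges by $e_1,e_2,\dots$ and their weights by $\kappa_1\ge\kappa_2\ge\cdots$. Call a node of degree~$3$ \emph{balanced} if its cost is $\kappa_1+\kappa_2+\kappa_3$, and \emph{skew} otherwise. Let~$L$ be a large integer.

(\emph{Random walks}). We define a random walk that arrives at a node~$x$ along an edge and proceeds as follows. If~$x$ has degree~$1$, the walk stays there forever. If~$x$ has degree~$2$, it leaves along the other edge. If~$x$ is balanced, it leaves along one of the two other edges, chosen uniformly. If~$x$ is skew, it continues from~$e_1$ to~$e_2$, from~$e_2$ to~$e_1$, and from~$e_3$ to one of~$e_1$ and~$e_2$, chosen uniformly.

Start the walk as if it had just arrived at~$x$ along~$e$. Let~$\mu_{x,e}$ be the distribution of its node after a number of steps chosen uniformly from $\{0,\dots,L-1\}$. For $e=xy$ put $\mu_e=\frac12(\mu_{x,e}+\mu_{y,e})$. The entrywise square root $\sqrt{\mu_e}$ is a unit vector indexed by the nodes.

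Let~$x$ have degree at least~$2$. Write $e_i=xy_i$ and $\nu_i=\mu_{y_i,e_i}$. Choosing the number of steps from $\{1,\dots,L\}$ instead changes~$\mu_{x,e_i}$ by at most $2/L$ in the $\ell_1$-norm and turns it into a convex combination of the~$\nu_j$. So~$\mu_{e_i}$ has $\ell_1$-distance at most $1/L$ from the convex combination of the~$\nu_j$ with the following coefficients.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{l|ccc}
 & e_1 & e_2 & e_3\\ \hline
\text{degree }2 & (\frac12,\frac12) & (\frac12,\frac12) & \\
\text{balanced} & (\frac12,\frac14,\frac14) & (\frac14,\frac12,\frac14) & (\frac14,\frac14,\frac12)\\
\text{skew} & (\frac12,\frac12,0) & (\frac12,\frac12,0) & (\frac14,\frac14,\frac12)
\end{array}
\]
Applying the Cauchy--Schwarz inequality in each coordinate gives
\[
\Bigl\langle\sqrt{\textstyle\sum_j\alpha_j\nu_j},\ \sqrt{\textstyle\sum_j\beta_j\nu_j}\Bigr\rangle\ge\sum_j\sqrt{\alpha_j\beta_j}.
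\]
Also $\|\sqrt\mu-\sqrt\nu\|_2^2\le\|\mu-\nu\|_1$ for any two distributions. Let~$\theta_{ij}$ be the angle between $\sqrt{\mu_{e_i}}$ and $\sqrt{\mu_{e_j}}$. Up to an additive error of $O(L^{-1/2})$, we obtain the following bounds.
\begin{itemize}
\item At a node of degree~$2$ we have $\theta_{12}=0$.
\item At a skew node we have $\theta_{12}=0$ and $\theta_{13}\le\pi/4$.
\item At a balanced node all three angles are at most $\arccos\frac{1+2\sqrt2}{4}<\frac{2\pi}{21}$. Here we use that $\frac{1+2\sqrt2}{4}>0.957>0.956>\cos\frac{2\pi}{21}$.
\end{itemize}

(\emph{Labels}). Let~$g$ be a vector of independent standard Gaussians indexed by the nodes, and put $Y_e=\langle\sqrt{\mu_e},g\rangle$. Each~$Y_e$ is a standard Gaussian. A threshold $\rho\in\mathbb R$ \emph{separates} two numbers if exactly one of them is at most~$\rho$.

Two labels whose vectors form an angle~$\theta$ are separated by~$\rho$ with probability at most $\theta/\pi$. To see this, write them as $g_1\cos\frac\theta2\pm g_2\sin\frac\theta2$ with independent standard Gaussians~$g_1$ and~$g_2$. Given~$g_2$, they are separated when~$g_1$ lies in an interval whose length does not depend on~$\rho$. This interval is centered at~$0$ for $\rho=0$. So the probability is largest for $\rho=0$, where it equals $\theta/\pi$ by rotational symmetry.

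If~$x$ is balanced and $\kappa_1\le\kappa_2+\kappa_3$, let~$Z_x$ be the median of $Y_{e_1},Y_{e_2},Y_{e_3}$. For all other nodes let $Z_x=Y_{e_1}$. Let $W_x(\rho)$ be the total weight of the edges~$e$ at~$x$ for which~$\rho$ separates~$Z_x$ and~$Y_e$. The edges that leave $\{x\mid Z_x\le\rho\}$ have total weight at most $W(\rho)=\sum_xW_x(\rho)$.

Let~$\sigma_{ij}$ be the indicator of the event that~$\rho$ separates~$Y_{e_i}$ and~$Y_{e_j}$. If~$Z_x$ was defined as the median, then
\[
W_x(\rho)=\frac{\kappa_1+\kappa_2-\kappa_3}{2}\,\sigma_{12}+\frac{\kappa_1+\kappa_3-\kappa_2}{2}\,\sigma_{13}+\frac{\kappa_2+\kappa_3-\kappa_1}{2}\,\sigma_{23}.
\]
Otherwise $W_x(\rho)=\sum_{i\ge2}\kappa_i\sigma_{1i}$. At a balanced node, the coefficients are in both cases non-negative with sum at most $\frac12(\kappa_1+\kappa_2+\kappa_3)$. At a skew node we have $\kappa_3/4=\cost(x)/21$. So the bounds on the angles give, for every node~$x$ and every~$\rho$,
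\[
\mathbb E\,W_x(\rho)\le\cost(x)/21+O(tL^{-1/2}).
\]

(\emph{Concentration}). Choose thresholds $\rho_1<\dots<\rho_{L-1}$ that cut~$\mathbb R$ into~$L$ intervals of equal Gaussian measure. For each interval, count the pairs $(x,e)$ such that~$e$ is an edge at~$x$ and~$Y_e$ lies in the interval. This count has expectation at most $3h/L$, and it bounds the number of nodes~$x$ with~$Z_x$ in the interval.

Each of these counts and each $W(\rho_i)$ is a sum of~$h$ terms of size at most~$3t$, where the term of~$x$ depends only on the entries of~$g$ within distance~$L$ of~$x$. Since the degree is bounded, each sum has variance $O_{t,L}(h)$. By Chebyshev's inequality there is an outcome in which all $2L-1$ sums exceed their expectations by at most $O_{t,L}(\sqrt h)$.

For this outcome, order the nodes by~$Z_x$, breaking ties arbitrarily. An initial segment consists of a set $\{x\mid Z_x\le\rho_i\}$, or the empty set, together with nodes from a single interval. Each of the latter adds weight at most~$3t$. Hence the width is at most
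\[
\cost(H)/21+O(tL^{-1/2})\cdot h+9th/L+O_{t,L}(\sqrt h).
\]
The claim follows by choosing~$L$ large in terms of~$t$ and~$\eps$.
\end{proof}

\begin{corollary}\label{cor:reduced}
For all~$t$ and $\eps>0$, every reduced configuration~$\X$ on~$n$ vertices with fibers of size at most~$t$ satisfies $\peb(\X)\le\tau(\X)/14+\eps n+O_{t,\eps}(1)$.
\end{corollary}
\begin{proof}
Let $C\ge0$ be as in Theorem~\ref{thm:sweep}, and put $K=\lceil\tau(\X)/14+\eps n+C\rceil+6t$. Suppose that $\X\equiv_K\X'$ and $\X\not\cong\X'$. Then~\eqref{eq:setting} holds. By Theorem~\ref{thm:layout}, a minimal obstruction has a layout with at most~$n$ nodes and cost at most $\frac32\tau(\X)$. By Theorem~\ref{thm:sweep}, this layout has an order of width at most $K-6t$. By Lemma~\ref{lem:pebbling} the obstruction has a solution, a contradiction.
\end{proof}

\section{Proof of the main theorem}\label{sec:main}

We first treat bounded color class size and then remove this restriction.

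\begin{theorem}\label{thm:bounded}
Let $t\ge2$ and $\eps>0$. Every colored graph~$G$ on~$n$ vertices whose vertex color classes have size at most~$t$ satisfies
\[
\WLdim(G)<\peb(G)\le\Bigl(1-\frac2t\Bigr)\frac n{14}+\eps n+O_{t,\eps}(1).
\]
\end{theorem}
\begin{proof}
Let~$\X$ be the coherent closure of~$G$. Its fibers have size at most~$t$, so $\tau(\X)\le(1-2/t)n$. Let~$\Y$ be the reduced configuration given by Lemma~\ref{lem:reduce}. By Lemma~\ref{lem:standard} and Corollary~\ref{cor:reduced},
\[
\peb(G)\le\peb(\X)\le\frac{\tau(\X)}{14}+\peb(\Y)-\frac{\tau(\Y)}{14}\le\frac{\tau(\X)}{14}+\eps n+O_{t,\eps}(1).\qedhere
\]
\end{proof}

\begin{theorem}\label{thm:main}
Every colored graph~$G$ on~$n$ vertices satisfies $\WLdim(G)\le n/14+o(n)$.
\end{theorem}
\begin{proof}
Let $\eps>0$, and choose an integer $d\ge2$ with $2/\sqrt d\le\eps$. Apply Lemma~\ref{lem:size} to the coherent closure of~$G$. Then apply Theorem~\ref{thm:bounded} with $t=2d^3$ to the resulting configuration. This gives
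\[
\WLdim(G)<\peb(G)\le\frac n{14}+2\eps n+O_\eps(1),
\]
where the last term depends only on~$\eps$. Since~$\eps$ was arbitrary, the theorem follows.
\end{proof}

\end{document}
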